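\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Lk}{\mathfrak L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Convergence to the higher Cheeger constants]{On the rate of convergence of spectral minimal partitions to the higher Cheeger constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The energy $\Lk_k(p;\Omega)$ of a spectral minimal $k$-partition for the Dirichlet $p$-Laplacian is known to converge to the $k$-th Cheeger constant $h_k(\Omega)$ as $\eps=p-1\to0$, if $\Omega$ is regular enough. We prove that every Jordan domain satisfies
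\[
\eps\log\log\frac1\eps-C\eps\le\frac{\Lk_k(p;\Omega)^{1/p}}{h_k(\Omega)}-1\le\eps\log\frac1\eps+C\eps
\]
for all $k$ and all small $\eps$, with absolute constants. Both leading terms are optimal, including their coefficients. The upper bound holds, uniformly in $k$, on Lipschitz sets of any dimension. If small holes are allowed, or if the dimension is at least three, the best lower bound independent of the set is only $O(\eps)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded open set, and write $P(E)$ and $|E|$ for the perimeter in $\R^N$ and the measure of a set $E$. The \emph{$k$-th Cheeger constant} of $\Omega$ is
\[
h_k(\Omega):=\inf\Bigl\{\max_{i\le k}\frac{P(E_i)}{|E_i|}:~E_1,\dots,E_k\subset\Omega\text{ disjoint},~|E_i|>0\Bigr\},
\]
and the same definition is used for measurable sets. Its spectral counterpart $\Lk_k(p;\Omega)$ is obtained by putting the first Dirichlet eigenvalue $\lambda_1(p;E_i)$ of the $p$-Laplacian in place of $P(E_i)/|E_i|$. Equivalently (see the proof of \cite[Proposition~5.1]{BP}),
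\[
\Lk_k(p;\Omega)=\inf\Bigl\{\max_{i\le k}\frac{\|\nabla u_i\|_p^p}{\|u_i\|_p^p}:~u_i\in W^{1,p}_0(\Omega)\setminus\{0\},~u_iu_j=0\text{ a.e.\ for }i\ne j\Bigr\}.
\]
For $k=1,2$ these are the first two eigenvalues. Bobkov and Parini \cite[Theorem~5.4]{BP} proved that
\begin{equation}\label{limit}
\lim_{p\to1}\Lk_k(p;\Omega)=h_k(\Omega),
\end{equation}
the cases $k=1$ and $k=2$ being due to Kawohl and Fridman \cite{KF} and to Parini \cite{P10}. The proof in \cite{BP} uses an interior approximation which requires $\Hh^{N-1}(\partial\Omega\setminus\partial^*\Omega)=0$. Some assumption is needed, as a disc with a diameter removed shows. Versions of \eqref{limit} for the sum and for more general functions of the $k$ eigenvalues were given by Caroccia \cite{C} and by Saracco and Stefani \cite{SS}. These results are qualitative.

Our aim is to determine the size of the error in \eqref{limit}. Throughout the paper,
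\[
\eps:=p-1,\qquad L:=\log\frac1\eps,\qquad R_k(p;\Omega):=\frac{\Lk_k(p;\Omega)^{1/p}}{h_k(\Omega)}.
\]
The quotient $R_k$ is scale invariant, and Cheeger's inequality gives $R_k\ge1/p$, see \cite[Section~5]{BP}. The optimization of $R_1$ at fixed $p$ is studied in \cite{BBP,BBV}. In the opposite direction there is the reverse Cheeger inequality
\[
R_1(p;\Omega)\le\frac{\pi(p-1)^{1/p}}{p\sin(\pi/p)}=1+\eps L+O(\eps),
\]
known for convex sets \cite{P17,B} and for planar sets with at most one hole \cite{CLS}.

Our main results are Theorems \ref{thm:upper} and \ref{thm:lower}. They show that a planar domain bounded by finitely many disjoint Jordan curves satisfies, for small $\eps$,
\begin{equation}\label{main}
1+\eps\log L-C\eps\le R_k(p;\Omega)\le1+\eps L+C\eps\qquad\text{for all }k\in\mathbb N.
\end{equation}
No regularity of the curves is required, and the constants do not depend on $k$. For Jordan domains they are absolute. The upper bound also holds on every bounded Lipschitz set in $\R^N$, again uniformly in $k$. By Theorem \ref{thm:sharp}, for each $k$ each side of \eqref{main} is attained, up to $O(\eps)$, on a fixed Lipschitz set.

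It is natural to ask whether the lower bound in \eqref{main} holds for all open sets in all dimensions. Theorem \ref{thm:holes} shows that it does not. The infimum of $R_k$ is $1+O(\eps)$ over all planar Lipschitz sets, and also over contractible Lipschitz domains when $N\ge3$. The proof constructs a measurable set on which the $1$-Laplacian has a first eigenfunction of class $W^{1,q}(\R^2)$ with $q>1$. The Lipschitz sets in Theorem \ref{thm:holes} depend on $p$. We do not determine the fastest possible rate on a \emph{fixed} Lipschitz domain of dimension $N\ge3$.

In Section \ref{sec:sep} we move the sets of a Cheeger $k$-tuple apart at a linear cost. Sections \ref{sec:upper} and \ref{sec:lower} contain the two bounds, and Section \ref{sec:opt} their optimality. Sets with small holes are treated in Section \ref{sec:holes}.

\section{Separation of Cheeger $k$-tuples}\label{sec:sep}

We use the standard theory of sets of finite perimeter \cite{M}. Recall that, by mollification, a bounded set of finite perimeter can be approximated in measure and in perimeter by smooth open sets lying in an arbitrarily small neighbourhood of its closure. Passing to a suitable connected component does not increase the ratio of perimeter to measure.

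\begin{lem}\label{lem:sep}
Let $\Omega\subset\R^N$ be bounded and open, $h=h_k(\Omega)$, and $0<\delta\le1/(4h)$. Then there are sets $F_1,\dots,F_k\subset\Omega$ of positive measure, at mutual distance at least $\delta$, such that $P(F_i)\le h(1+4h\delta)|F_i|$.
\end{lem}

\begin{proof}
By \cite[Theorem~2.1]{BP} there are disjoint sets $E_j\subset\Omega$ with $P(E_j)/|E_j|=h_1(E_j)\le h$. We may assume $k\ge2$. For every bounded set $A$ of finite perimeter,
\begin{equation}\label{inward}
P(E_j\setminus A)\ge h_1(E_j)|E_j\setminus A|\ge P(E_j)-h|E_j\cap A|.
\end{equation}
Since $P(A\setminus E_j)+P(E_j\setminus A)\le P(A)+P(E_j)$, the set $U=E_j$ satisfies
\begin{equation}\label{remove}
P(A\setminus U)\le P(A)+h|A\cap U|\qquad\text{for all such }A.
\end{equation}
Property \eqref{remove} passes to translates of $U$. It passes to finite unions, by removing the sets one at a time, and to countable unions, by lower semicontinuity.

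Let $S_j$ be the support of $\chi_{E_j}\,dx$. For $x\in S_j$ put $v(r)=|E_j\cap B_r(x)|>0$. Taking $A=B_r(x)$ in \eqref{inward} gives $P(E_j\cap B_r(x))\le2v'+hv$ for a.e.\ $r$. The isoperimetric inequality then yields $v(r)\ge cr^N$ for small $r$, so $|S_j\triangle E_j|=0$.

Next, $\{\dist(\cdot,S_j)<s\}$ agrees a.e.\ with the union of the sets $E_j+y$, $y\in\mathbb Q^N\cap B_s$. Indeed, if $Z$ is the part not covered, then $|Z\cap(E_j+y)|=0$ for all $y\in B_s$ by continuity. Hence $\int_Z|E_j\cap B_s(x)|\,dx=0$ and $|Z|=0$.

Fix $i$, and let $d=\dist(\cdot,\bigcup_{j\ne i}S_j)$ and $m(s)=|E_i\cap\{d<s\}|$. We have shown that \eqref{remove} holds for $U=\{d<s\}$, so that
\[
P(E_i\cap\{d\ge s\})\le h(|E_i|+m(s)).
\]
Moreover, $d>0$ and $|\nabla d|=1$ a.e.\ in $E_i$. By the coarea formula, $m(s)\le\int_0^sP(E_i\cap\{d\ge r\})\,dr$, and Gronwall's lemma gives $|E_i|+m(\delta)\le e^{h\delta}|E_i|$. Thus $F_i:=E_i\cap S_i\cap\{d\ge\delta\}$ satisfies
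\[
\frac{P(F_i)}{|F_i|}\le\frac{he^{h\delta}}{2-e^{h\delta}}\le h(1+4h\delta).\qedhere
\]
\end{proof}

We add two planar facts. Let $G\subset\R^2$ be a smooth bounded domain. Its \emph{holes} are the bounded components of $\R^2\setminus G$. If $G$ has $b$ holes and $\rho=\dist(\cdot,\R^2\setminus G)$, the inequality of Sz.-Nagy \cite{SzN} states that
\begin{equation}\label{nagy}
\Hh^1(\{\rho=s\})\le P(G)+2\pi(b-1)s\qquad\text{for a.e.\ }s\in(0,\max\rho).
\end{equation}

\begin{lem}\label{lem:fill}
Let $G,G'\subset\R^2$ be disjoint smooth bounded domains with $h_1(G),h_1(G')\le2$. They remain disjoint after any of their holes of diameter less than $1$ are filled.
\end{lem}

\begin{proof}
By the isoperimetric inequality both sets have area at least $\pi$, hence diameter at least $2$. So $G'$ misses the filled set $\widehat G$. In turn, $\widehat G$ is connected, and lies in a component of $\R^2\setminus G'$ which is not filled.
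\end{proof}

\section{Upper bound}\label{sec:upper}

\begin{definition}
A bounded open set $\Omega\subset\R^2$ is \emph{admissible} if it is the interior of $\overline\Omega$ and $\R^2\setminus\overline\Omega$ has finitely many components. We denote by $d(\Omega)\in(0,\infty]$ the least diameter of these components, and set $\sigma(\Omega):=\min\{1,d(\Omega)h_1(\Omega)\}$.
\end{definition}

Bounded Lipschitz sets and domains bounded by finitely many disjoint Jordan curves are admissible. For a Jordan domain $\sigma(\Omega)=1$. The number $\sigma(\Omega)$ is scale invariant, and the normalization $h_k(\Omega)=1$ implies $d(\Omega)\ge\sigma(\Omega)$.

\begin{thm}\label{thm:upper}
Let $\Omega$ be a bounded Lipschitz open set in $\R^N$, or an admissible planar set. There are $C,\eps_0>0$ such that
\[
R_k(p;\Omega)\le1+\eps L+C\eps\qquad\text{for all }k\in\mathbb N,~0<\eps\le\eps_0.
\]
In the admissible case $C$ and $\eps_0$ depend only on $\sigma(\Omega)$.
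\end{thm}

\begin{proof}
Let $h=h_k(\Omega)$ and $\delta=\eps/h$, and take the sets $F_i$ of Lemma \ref{lem:sep}. It suffices to prove that
\begin{equation}\label{goal}
\Lk_k(p;\Omega)\le(1+C\eps)\eps^{-\eps}h^p.
\end{equation}

\emph{Lipschitz sets.} Cover $\overline\Omega$ by finitely many balls $V_j$ for which there are vectors $e_j$ with $x+t(e_j+b)\in\Omega$ whenever $x\in\Omega\cap2V_j$, $|b|\le1$ and $t\ge0$ is small. Let $\{\zeta_j\}$ be a subordinate smooth partition of unity, and put $\Phi_t(x)=x+t\sum_j\zeta_j(x)e_j$. Adding the vectors $t\zeta_j(x)(e_j+b)$ to $x$ one after another shows that
\begin{equation}\label{push}
\dist(\Phi_t(\Omega),\R^N\setminus\Omega)\ge t\qquad\text{for small }t>0.
\end{equation}
Note that $\delta\le\eps/h_1(\Omega)$ for all $k$. Hence the sets $F_i'=\Phi_\delta(F_i)$ are at distance at least $\delta/2$ from each other and from $\partial\Omega$, and $P(F_i')\le(1+C\eps)h|F_i'|$. Let $u_i$ be the mollification of $\chi_{F_i'}$ with radius $\delta/5$. These functions have disjoint compact supports in $\Omega$, and
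\[
\int|\nabla u_i|^p\le(C/\delta)^\eps P(F_i'),\qquad
\int u_i^p\ge|F_i'|-p\|u_i-\chi_{F_i'}\|_1\ge|F_i'|-p\delta P(F_i').
\]
This gives \eqref{goal}.

\emph{Admissible sets.} Normalize $h=1$ and write $\sigma=\sigma(\Omega)$. Let $B$ be a closed disc containing the $1$-neighbourhood of $\Omega$. By compactness there are finitely many paths in $\R^2\setminus\overline\Omega$, each of diameter greater than $\sigma/2$, such that every point of $B\setminus\Omega$ is at distance less than $\eps$ from one of them. Replace the $F_i$ by disjoint smooth domains $G_i\subset B$ which miss these paths and satisfy $P(G_i)\le(1+5\eps)|G_i|$. Fill all their holes of diameter less than $\sigma/2$. By Lemma \ref{lem:fill}, all these properties are preserved.

Now $G_i$ has at most $P(G_i)/\sigma$ holes, and $\rho_i=\dist(\cdot,\R^2\setminus G_i)$ is less than $\eps$ outside $\Omega$. Thus $u_i=\min\{1,(\rho_i/\eps-1)_+\}$ has compact support in $\Omega$. By \eqref{nagy}, $\Hh^1(\{\rho_i=s\})\le(1+C\eps)P(G_i)$ for a.e.\ $s\in(0,2\eps)$. Therefore
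\[
\int|\nabla u_i|^p\le(1+C\eps)\eps^{-\eps}P(G_i),\qquad\int u_i^p\ge|G_i|-C\eps P(G_i),
\]
and \eqref{goal} follows.
\end{proof}

\section{Lower bound in the plane}\label{sec:lower}

\begin{thm}\label{thm:lower}
Let $\Omega\subset\R^2$ be admissible. There are $C,\eps_0>0$, depending only on $\sigma(\Omega)$, such that
\[
R_k(p;\Omega)\ge1+\eps\log L-C\eps\qquad\text{for all }k\in\mathbb N,~0<\eps\le\eps_0.
\]
\end{thm}

In this section all constants, and the required smallness of $\eps$, depend only on $\sigma\in(0,1]$. The theorem reduces to a statement about one set.

\begin{prop}\label{prop:lower}
Let $D\subset\R^2$ be a smooth bounded domain with $h_1(D)\ge1$ whose holes have diameter at least $\sigma$. Then $\lambda_1(p;D)^{1/p}\ge1+\eps\log L-C\eps$ for small $\eps$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Normalize $h_k(\Omega)=1$, and suppose that $\Lk_k(p;\Omega)^{1/p}<Q\le3/2$. Take nonnegative competitors $u_i$ with Rayleigh quotients less than $Q^p$, and approximate them by nonnegative $v_i\in C_c^\infty(\Omega)$. Let $\tau>0$ be a small regular value of all the functions $v_i-\sum_{j\ne i}v_j$. The functions $(v_i-\sum_{j\ne i}v_j-\tau)_+$ are close to $u_i$ in $W^{1,p}$, and their positivity sets are smooth and disjoint. Passing to components, we obtain disjoint smooth domains $D_i\Subset\Omega$ with $\lambda_1(p;D_i)<Q^p$. By Cheeger's inequality, $h_1(D_i)\le pQ\le2$.

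Fill the holes of diameter less than $\sigma=\sigma(\Omega)$. They lie in $\Omega$, since every component of $\R^2\setminus\Omega$ has diameter at least $\sigma$. The filled sets are disjoint by Lemma \ref{lem:fill}, so one of them has $h_1\ge h_k(\Omega)=1$. Proposition \ref{prop:lower} gives $Q\ge1+\eps\log L-C\eps$.
\end{proof}

The proof of Proposition \ref{prop:lower} has three steps.
\begin{enumerate}
\item We replace the level sets of a test function by sets whose free boundaries are almost unit arcs.
\item We show that the area swept by these arcs is controlled by the length of contact with $\partial D$.
\item We show that contact of relative length $\beta$ costs at least $c\eps\beta L$, while concentration of the gradient on a relative area $\beta$ costs $\eps\log(1/\beta)$. The sum is smallest for $\beta$ of order $1/L$.
\end{enumerate}

\subsection{Replacement of the level sets}
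Fix $u\in C_c^\infty(D)$ with $\|u\|_p=1$. Put $w=|u|^p$, $E_t=\{w>t\}$, and
\[
\D(G):=P(G)-|G|.
\]
Then $\D\ge0$ on subsets of $D$. H\"older's inequality and the coarea formula give
\[
p\|\nabla u\|_p\ge\int|\nabla w|=1+\int_0^\infty\D(E_t)\,dt.
\]
There is nothing to prove if the last integral exceeds $\sqrt\eps$. So we set $r=\eps^{1/24}$, $\delta=r^3$, $\eta=r^6$, and assume
\begin{equation}\label{deficit}
\int_0^\infty\D(E_t)\,dt\le r^{12}.
\end{equation}

In the spirit of the selection principle of \cite{CL}, let $F_t$ be a minimizer of largest area of
\[
\D(F)+\eta|F\triangle E_t|\qquad\text{among }F\subset D.
\]
Up to a constant, this functional is $P(F)-\int_Ff_t$, where $f_t=1+\eta$ in $E_t$ and $f_t=1-\eta$ elsewhere. The set $F_t$ may be empty.

\begin{lem}\label{lem:F}
The sets $F_t$, $t>0$, have open representatives with the following properties.
\begin{enumerate}
\item $F_s\subset F_t$ for $s\ge t$, and $\D(F_t)+\eta|F_t\triangle E_t|\le\D(E_t)$.
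\item $\partial F_t$ consists of finitely many disjoint $C^{1,1}$ Jordan curves, each of length at least $\sigma$. Its curvature satisfies $\kappa\le1+\eta$ a.e., and $\kappa\ge1-\eta$ a.e.\ on $\partial F_t\cap D$.
\item Each component of $\partial F_t\cap D$ is an arc of length at most $3\pi/2$ with end-points in $K_t:=\partial F_t\cap\partial D$.
\item The measure $m=(1+|\kappa|)\,\Hh^1|_{\partial F_t}$ satisfies $m(\R^2)\le CP(F_t)$, and $m(B_3(x))\le C$ for all $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $f_s\le f_t$, submodularity of the perimeter shows that $F_s\cup F_t$ is a minimizer at level $t$. Hence $F_s\subset F_t$. The inequality follows by comparison with $E_t$.

(ii) Since $D$ is smooth, $P(G\cap D)\le P(G)+C_D|G\setminus D|$ for all bounded $G$. Thus $F_t$ is a $(\Lambda,r_0)$-perimeter minimizer in the whole plane for some $\Lambda$, and has $C^1$ boundary \cite[Theorems~21.8 and~28.1]{M}. Its distributional curvature is bounded, so the boundary is $C^{1,1}$. The bounds on $\kappa$ follow from inward variations, and from outward variations inside $D$.

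If $F_t$ lies locally inside a boundary curve, then $\int\kappa=2\pi$ along it, and its length is at least $\pi$. Otherwise the curve encloses a point of $\R^2\setminus D$, since filling it would lower the functional. It then encloses the interior of a hole of $D$, and its length is at least $\sigma$.

(iii) A subarc of $\partial F_t\cap D$ of length $3\pi/2$ is $C\eta$-close in $C^1$ to three quarters of a unit circle. Removing from $F_t$ the region between this subarc and its chord changes the functional by at most
\[
-\frac{3\pi}2+\sqrt2+\frac{3\pi}4+\frac12+C\eta<0.
\]
So there is no such subarc. This also excludes closed components, whose length would be at least $2\pi/(1+\eta)$.

(iv) We have $1+|\kappa|\le5-\kappa$, and $\int\kappa=\pm2\pi$ on each of at most $P(F_t)/\sigma$ curves. This gives the first bound. Comparison with $F_t\setminus B_4(x)$ gives $P(F_t;B_4(x))\le C$. Hence some circle $\partial B_R(x)$, $3<R<4$, crosses $\partial F_t$ transversally in at most $C$ points. The boundary of $F_t\cap B_R(x)$ consists of at most $C$ Jordan curves with at most $C$ corners, and each curve has total turning $\pm2\pi$. Thus $|\int_{\partial F_t\cap B_R(x)}\kappa|\le C$, which gives the second bound.
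\end{proof}

\subsection{Area swept by the free boundaries}
Write $[A]_\rho=\{\dist(\cdot,A)\le\rho\}$ and $\Sigma_t=\bigcup_{s\ge t}\partial F_s$. Both $\Sigma_t$ and $K_t$ decrease as $t$ increases.

\begin{lem}\label{lem:area}
$|[\Sigma_t]_\delta|\le C\,\Hh^1(\partial F_t\cap[K_t]_r)+CrP(F_t)$ for every $t>0$.
\end{lem}

\begin{proof}
Let $\Gamma=\partial F_t$. Let $n=e^{i\vartheta}$ be its inner normal, in complex notation, and put $c(x)=x+n(x)$. Along $\Gamma$ we have $\vartheta'=\kappa$ and $|c'|=|1-\kappa|$. So the oscillation of $c$ on an arc $I$ is at most $m(I)$.

Consider a component of $\partial F_s\cap D$, $s\ge t$, with end-points $a,b\in K_s\subset K_t$. At these points the normals of $F_s$, $F_t$ and $D$ coincide. By Lemma \ref{lem:F},
\begin{equation}\label{centres}
|c(a)-c(b)|\le5\eta,
\end{equation}
and the component lies within $5\eta$ of the unit circles centred at $c(a)$ and at $c(b)$. If $|a-b|\le2r$, its length is at most $Cr$. The $\delta$-neighbourhoods of these components and of $K_t$ lie in $[\Gamma]_{Cr}$, whose area is at most $CrP(F_t)$.

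Call the remaining pairs $(a,b)$ \emph{long}. Since $\delta=r^3$, it suffices to cover their centres $c(a)$ by at most
\begin{equation}\label{count}
C\delta^{-1}\Hh^1(\Gamma\cap[K_t]_r)+Cr^{-2}P(F_t)
\end{equation}
discs of radius $C\delta$. Let $M$ be a large absolute constant. Call $x\in K_t$ \emph{flat} if it lies on a closed arc $I\subset\Gamma$ with
\[
\delta\le m(I)\le r\qquad\text{and}\qquad m(I)\le M\Hh^1(I).
\]

\emph{Pairs with a flat end-point.} Take a maximal family of flat points whose images under $c$ are $\delta$-separated. From the corresponding arcs $I$ extract a subfamily with the same union and overlap at most two. Each arc lies in $\Gamma\cap[K_t]_r$ and contains at most $1+m(I)/\delta\le2M\Hh^1(I)/\delta$ of the points. This gives the first term of \eqref{count}.

\emph{Pairs without flat end-points.} Cut $\Gamma$ into arcs, called cells, of $m$-measure between $r/2$ and $r$. Classify the pairs by the cell of $a$, the cell of $b$, and the sign of $\sin(\vartheta(b)-\vartheta(a))$. Since $|a-b|\le2+5\eta$, Lemma \ref{lem:F}(iv) shows that there are at most $Cr^{-2}P(F_t)$ classes. It remains to prove that two pairs $(a,b)$, $(a',b')$ of one class satisfy $|c(a')-c(a)|\le M\delta$.

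Suppose, on the contrary, that $z=c(a')-c(a)$ has length $\rho>M\delta$. By \eqref{centres}, $\tilde z=c(b')-c(b)$ satisfies $|\tilde z-z|\le10\delta^2$. Let $I$ join $a$ to $a'$, and $J$ join $b$ to $b'$, within their cells. Let $\alpha$ and $\beta$ be the corresponding increments of $\vartheta$.

We have $\delta\le\rho\le m(I)\le r$ and $a$ is not flat, so $\Hh^1(I)<m(I)/M$. Also $m(I)\le5\Hh^1(I)+|\alpha|$, because $1+|\kappa|\le5-\kappa$. With $n_I=e^{i(\vartheta(a)+\alpha/2)}$,
\[
z=(a'-a)+2\sin(\alpha/2)\,i\,n_I.
\]
For large $M$ these relations give
\[
\rho\le m(I)\le2|\alpha|\le4\rho,
\]
and show that $z\cdot in_I$ has the sign of $\alpha$. Since $n_I$ is the normal at some point of $I$,
\[
|z\cdot n_I|=|(a'-a)\cdot n_I|\le\Hh^1(I)\,m(I)\le16\rho^2/M.
\]
Hence the angle between $z$ and $\operatorname{sgn}(\alpha)\,in_I$ is $O(\rho/M)$. The same holds for $\tilde z$ and $\operatorname{sgn}(\beta)\,in_J$, where $n_J=e^{i(\vartheta(b)+\beta/2)}$. The angle between $z$ and $\tilde z$ is $O(\delta^2/\rho)=O(\rho/M)$. All implied constants are absolute. For large $M$, the oriented angle $\xi$ from $\operatorname{sgn}(\alpha)n_I$ to $\operatorname{sgn}(\beta)n_J$ therefore satisfies $|\xi|<\rho/4$.

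If $\alpha\beta>0$, then $|n(a)-n(b)|\le5r/4$. By \eqref{centres}, $|a-b|\le2r$, so the pair is not long. If $\alpha\beta<0$, then modulo $2\pi$
\[
\vartheta(b)-\vartheta(a)=\pi+\xi-\frac{\beta-\alpha}2,\qquad
\vartheta(b')-\vartheta(a')=\pi+\xi+\frac{\beta-\alpha}2.
\]
Here $|\xi|<\rho/4\le|\beta-\alpha|/2\le r$. The two sines thus have opposite signs, and the pairs are in different classes. Both cases are impossible.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}
Let $A,A'\subset D$ have finite perimeter, and let $0\le\varphi\le1$ be Lipschitz. The function $v=\varphi\chi_{A'}+(1-\varphi)\chi_A$ satisfies $|Dv|(\R^2)\ge\int v$, by the coarea formula and $h_1(D)\ge1$. Expanding $Dv$ gives
\[
\int_{\partial^*A}\varphi\le\int_{\partial^*A'}\varphi+\D(A)+(1+\operatorname{Lip}\varphi)|A\triangle A'|.
\]
Apply this to $E_t$ and $F_t$ in both orders. By Lemma \ref{lem:F}(i),
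\begin{equation}\label{transfer}
\Bigl|\int_{\partial^*E_t}\varphi-\int_{\partial F_t}\varphi\Bigr|\le3r^{-9}\D(E_t)\qquad\text{if }\operatorname{Lip}\varphi\le1/\delta.
\end{equation}
By \eqref{deficit}, the integral in $t$ of the right-hand side is at most $3r^3$.

Let $\mu=|\nabla w|\,dx$, and define the following subsets of $\{w>0\}$:
\[
S=\{x:~x\in[\Sigma_{w(x)}]_\delta\},\qquad W=\{x:~x\in[K_{w(x)}]_{2r}\}.
\]
They are Borel, since $\dist(x,\Sigma_t)$ and $\dist(x,K_t)$ are continuous in $x$ and monotone in $t$. Put $\beta=\mu(W)$. We claim that
\begin{equation}\label{three}
\mu(S)\ge1-3r^3,\qquad\int_Ww\le Cr,\qquad\int_Sw\le C(\beta+r).
\end{equation}
Recall that $\mu(A)=\int_0^\infty\Hh^1(A\cap\partial^*E_t)\,dt$, that $w=t$ on $\partial^*E_t$, and that $1\le\mu(\R^2)\le2$. The first bound follows from \eqref{transfer} with $\varphi=\min\{1,\dist(\cdot,\partial F_t)/\delta\}$. By monotonicity in $t$,
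\[
\int_Ww\le\int_0^\infty|[K_t]_{2r}|\,dt,\qquad\int_Sw\le\int_0^\infty|[\Sigma_t]_\delta|\,dt.
\]
As $|[K_t]_{2r}|\le CrP(F_t)$, the second bound follows from \eqref{transfer} with $\varphi=1$. Finally, use Lemma \ref{lem:area} and \eqref{transfer}, with a cut-off equal to $1$ on $[K_t]_r$ and to $0$ outside $[K_t]_{2r}$. We get
\[
|[\Sigma_t]_\delta|\le C\Hh^1(W\cap\partial^*E_t)+CrP(E_t)+Cr^{-9}\D(E_t),
\]
and the third bound follows by integration.

Now put $a=\min\{1,\beta+1/L\}$ and
\[
\psi=\chi_S\log\frac1a+\frac12\chi_W\log\frac1r.
\]
By \eqref{three} and $\int w=1$ we have $\int we^\psi\le C+CLr^{1/2}\le C$. Let $g=|\nabla w|/w$ on $\{w>0\}$. The elementary inequality $g\log g\ge g\psi-e^\psi$ gives
\[
\int wg\log g\ge(1-3r^3)\log\frac1a+\frac{\beta L}{48}-C
\ge\log L-\log(1+\beta L)+\frac{\beta L}{48}-C\ge\log L-C.
\]
Since $g^p\ge g+\eps g\log g$, we conclude that
\[
p^p\int|\nabla u|^p=\int wg^p\ge1+\eps\log L-C\eps.
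\]
Taking the $p$-th root and dividing by $p$ changes only the constant $C$.\qed

\section{Optimality}\label{sec:opt}

\begin{thm}\label{thm:sharp}
Let $k\in\mathbb N$.
\begin{enumerate}
\item If $\Omega\subset\R^N$ is a union of $k$ unit balls with disjoint closures, then $R_k(p;\Omega)=1+\eps L+O(\eps)$.
\item There is a Lipschitz Jordan domain $\Omega_k$ with $R_k(p;\Omega_k)=1+\eps\log L+O(\eps)$.
\end{enumerate}
\end{thm}

\subsection{Balls}
Here $h_k(\Omega)=N$ and $\Lk_k(p;\Omega)=\lambda_1(p;B_1)$. The torsion function $\psi=N^{-1/\eps}\frac\eps p(1-|x|^{p/\eps})$ satisfies $-\Delta_p\psi=1\ge(\max\psi)^{-\eps}\psi^{p-1}$. Picone's inequality gives the well-known bound $\lambda_1(p;B_1)\ge N(p/\eps)^\eps$. Together with Theorem \ref{thm:upper}, this proves (i).

\subsection{Hexagons with arms}
We need a version for $k$ sets of one half of the inner Cheeger formula of \cite{KL,LNS}.

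\begin{lem}\label{lem:inner}
Let $\Omega$ be a Lipschitz Jordan domain and $Z=\{x\in\Omega:~\dist(x,\partial\Omega)>1\}$. If $|Z|\le k\pi$, then $h_k(\Omega)\ge1$.
\end{lem}

\begin{proof}
Suppose that $h_k(\Omega)<1$. Lemma \ref{lem:sep}, \eqref{push} and smoothing give smooth domains $G_1,\dots,G_k\Subset\Omega$ with disjoint closures and $P(G_j)<|G_j|$. By the isoperimetric inequality, $P(G_j)>4\pi$. Filling all holes produces Jordan domains in $\Omega$, any two of which are nested or disjoint.

Let $G$ be a maximal one, and let it contain $n$ of the $G_j$. Since $P(G)<|G|$, \eqref{nagy} shows that its inradius exceeds $1$. Integrating \eqref{nagy} over $(0,1)$ then gives $|G|\le|G\cap Z|+P(G)-\pi$. Therefore
\[
0<\sum_{G_j\subset G}(|G_j|-P(G_j))\le|G|-P(G)-4\pi(n-1)\le|G\cap Z|-n\pi.
\]
Summing over the maximal domains yields $|Z|>k\pi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\,{\rm(ii)}]
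Let $H$ be the open hexagon with vertices $(\pm1,\pm b)$ and $(\pm(1+a),0)$, where $b=\sqrt{4-a^2}$. Its area $4b+2ab$ equals $8$ for $a=0$ and $6\sqrt3$ for $a=1$. Choose $a\in(0,1)$ with $|H|=3\pi$.

The hexagon is convex, its sides have length $2$, and its vertices are at mutual distance at least $2$. In particular, each vertex is at distance at least $\sqrt3$ from the sides not containing it. The unit discs centred at the vertices thus cut from $H$ six disjoint sectors, of total area $2\pi$.

For $0\le s\le1$, let $H_s$ be obtained by attaching to each side the arm
\[
\{(x,y):~|x|<1,~0\le y<s+\sqrt{1-x^2}\},
\]
in coordinates in which the side is $[-1,1]\times\{0\}$ and $y$ points outwards. Such arms appear in the Pinocchio set of \cite{LP}. Here they are arranged so that the whole boundary of $H_0$ can slide. The arms are disjoint, and
\[
P(H_s)=|H_s|=6\pi+12s.
\]
Let $\Omega_k$ be the union of the translates $H_1+(0,10j)$, $j=1,\dots,k$, and of $(-1,1)\times(10,10k)$. This is a Lipschitz Jordan domain. Its set $Z$ lies in the $k$ hexagons and misses the sectors, so $|Z|\le k\pi$. Hence $h_k(\Omega_k)=1$, and $\Lk_k(p;\Omega_k)\le\lambda_1(p;H_1)$.

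Put $\ell=1/L$ and $v=\ell^{-1}\int_0^\ell\chi_{H_s}\,ds$, so that $\int v=6\pi+6\ell$. The singular part of $Dv$ is carried by the twelve straight walls and has mass $6\ell$. The absolutely continuous part satisfies
\[
\int|\nabla v|^p=6\ell^{-\eps}\int_{-1}^1(1-x^2)^{-p/2}\,dx=6\pi L^\eps(1+O(\eps)).
\]
Composition with $\Phi_\eps^{-1}$, where $\Phi_\eps$ is the map \eqref{push} for $H_1$, changes these three quantities by factors $1+O(\eps)$. Then convolve with a mollifier $\varrho$ of radius $\eps/2$, and note that $\|\varrho\|_p\le1+C\eps L$. We obtain $u\in C_c^\infty(H_1)$. By Young's inequality, applied to each part of the derivative,
\[
\|\nabla u\|_p\le(1+C\eps)\bigl(6\pi L^\eps+6\ell(1+C\eps L)\bigr)\le(6\pi+6\ell)(1+\eps\log L+C\eps).
\]
By H\"older's inequality, $\|u\|_p\ge(1-C\eps)(6\pi+6\ell)$. Together with Theorem \ref{thm:lower}, this proves (ii).
\end{proof}

\section{Sets with small holes}\label{sec:holes}

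Recall that $R_k\ge1/p\ge1-\eps$ for every set.

\begin{thm}\label{thm:holes}
There are absolute constants $C,\eps_0>0$ with the following property. For all $N\ge2$, $k\in\mathbb N$ and $0<\eps\le\eps_0$ there is a bounded Lipschitz open set $\Omega\subset\R^N$, contractible if $N\ge3$, such that $R_k(p;\Omega)\le1+C\eps$.
\end{thm}

\begin{prop}\label{prop:sobolev}
There are $q>1$ and a compactly supported $w\in W^{1,q}(\R^2)$, $w\ge0$, such that $h_1(\{w>0\})=1$ and $\int|\nabla w|=\int w>0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:holes}]
By interpolation, $\|\nabla w\|_p\le(1+C\eps)\|w\|_p$. Let $w_n$ be mollifications of $w$ and $\Omega_n=\{w_n>\tau\}$, where $\tau>0$ is a common regular value. Then $|\Omega_n\setminus\{w>0\}|\to0$. Compactness of Cheeger sets gives $\liminf h_1(\Omega_n)\ge1$. For $\tau$ small and $n$ large, the test function $(w_n-\tau)_+$ gives $\lambda_1(p;\Omega_n)^{1/p}\le1+C\eps$.

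Let $\omega$ be a union of $k$ distant copies of $\Omega_n$. Then $h_k(\omega)\ge h_1(\omega)\ge1-\eps$ and $\Lk_k(p;\omega)^{1/p}\le1+C\eps$, which settles the case $N=2$. For $N\ge3$ take a disc $B\Supset\omega$ and set
\[
\Omega=\bigl((\omega\times[0,R))\cup(B\times(-\eps,0))\bigr)\times(0,R)^{N-3}.
\]
This domain is Lipschitz and contractible. Slicing by planes in the first part and by lines in the second gives $|G|\le(h_1(\omega)^{-1}+\eps)P(G)$ for $G\subset\Omega$. Product test functions give $\Lk_k(p;\Omega)^{1/p}\le1+C\eps$ for large $R$.
\end{proof}

To construct $w$, we let a set bounded by unit arcs grow. Its reentrant corners make $\D$ decrease, and we compensate by leaving small triangular holes behind. The holes are then partly filled by the same procedure.

\subsection{Two families of sets}
A \emph{unit arc} is an arc of a unit circle shorter than $\pi$. The sets $E(t)$ below are bounded by unit arcs and have curvature $+1$ along them. If $E$ has bounded complement, we put $\D(E)=P(E)+|\R^2\setminus E|$. Whether $E$ or its complement is bounded, submodularity gives, for bounded $G$,
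\begin{equation}\label{sub}
\D(G\cap E)\le\D(G)+\D(E)-\D(G\cup E).
\end{equation}
Below, $c$ and $s_0$ are small absolute constants, and $0\le t\le1$.

\emph{The hexagon.} Join the consecutive vertices of a regular hexagon by outward unit arcs of length $\alpha$. The resulting set has perimeter $6\alpha$ and area $6\sqrt3\sin^2(\alpha/2)+3(\alpha-\sin\alpha)$. These are equal for some $\alpha\in(2\pi/3,\pi)$; call that set $E(0)$. Its complement has opening $4\pi/3-\alpha\in(\pi/3,2\pi/3)$ at each vertex.

The set $E(0)$ consists of the six unit sectors of angle $\alpha$ spanned by the arcs, and of six kites. Each kite has angle $\pi-\alpha/2>\pi/2$ at the centres of the two adjacent arcs. It therefore contains a unit sector of angle $\alpha-\pi/3$ centred at the vertex of the hexagon. Thus $|Z|\le\pi$ in Lemma \ref{lem:inner}, and $h_1(E(0))=1$. Define $E(t)$ by dilating the vertices by the factor $1+ct$ and joining them again by unit arcs. For this family put $s=1$.

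\emph{The triangles.} For $0<s\le s_0$, let $T_s$ be the closed triangle bounded by three unit arcs bulging inwards, two of which have chord $s$ and meet at the \emph{apex} at the angle $\pi/6$. Move the vertices by the homothety of ratio $1-ct$ about the incentre of the straight triangle, and join them again by unit arcs. Let $E(t)$ be the complement of the new triangle. Its angles increase with $t$, so they remain at least $\pi/6$. We write $\mathcal M(T)=P(T)+|T|$, and note that $\mathcal M(T_s)\ge5s/2$.

Both families increase, with normal velocity comparable to $s$. We fix $c$ so small that
\begin{equation}\label{drop}
\D(E(0))-\D(E(1))\le s/2.
\end{equation}

\begin{lem}\label{lem:sweep}
There are absolute constants $q\in(1,3/2)$ and $C$ with the following property. For each of these families there are a function $v\in W^{1,q}_{\rm loc}(\R^2;[0,1])$ and non-overlapping copies $T^j\subset\overline{E(1)\setminus E(0)}$ of triangles $T_{s_j}$ such that:
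\begin{enumerate}
\item $v=1$ in $E(0)$, $v=0$ outside $E(1)$, and $v$ is a constant $v_j$ on each $T^j$;
\item $\int|\nabla v|^q\le Cs^{2-q}$ and $\sum_js_j^{2-q}\le\frac12s^{2-q}$;
\item $\int|\nabla v|-\int_{E(1)\setminus E(0)}v+\sum_jv_j\mathcal M(T^j)\le P(E(0))$;
\item $\D(G\cap E(0))\le\D(G)$ for every bounded $G\subset E(1)\setminus\bigcup_jT^j$.
\end{enumerate}
\end{lem}

\subsection{Proof of Lemma \ref{lem:sweep}}

\emph{Step 1: stopping the corners.}
Near the path of each vertex, choose coordinates in which the vertex moves up the $y$-axis. There $E(t)$ is the subgraph of a V-shaped function $u(x,t)$ with $|u_x|\le C_0$ and $s/C_0\le u_t\le C_0s$, for an absolute $C_0$.

On a unit arc, $x+u_x/\sqrt{1+u_x^2}$ is constant. We call the jump $\phi$ of this quantity at a corner its \emph{strength}. It is positive at reentrant corners. While the boundary moves continuously, the first variation formula reads
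\begin{equation}\label{variation}
\frac d{dt}\D(E(t))=-\sum_{\text{corners}}\phi\,u_t.
\end{equation}
For two unit arcs with bounded slopes over the same interval, the difference of slopes has the sign of the difference of their constants, and is everywhere comparable to it. Likewise, on a moving unit arc $u_t$ is monotone in $x$, and the values of $u_{tx}$ are mutually comparable.

Let $C_1$ be large in terms of $C_0$. Let $\theta$ be small in terms of $C_1$, with $1/\theta\in\mathbb N$, and put $d_n=\theta^{n+1}s$. A \emph{block of order $n$} is a rectangle $[\xi-2d_n,\xi+2d_n]\times I$ in the $(x,t)$-plane, $I=[t_0,t_1]$, over which the graph consists of two unit arcs with a corner at $\xi$, and on which
\begin{gather*}
|u_x|\le C_0+1-2^{-n},\qquad C_1^{-n-1}s\le u_t\le C_0s,\qquad|I|\le\theta^{8(n+1)},\\
\phi\ge|I|^{1/2},\qquad\text{and}\quad\phi\le|I|^{1/4}\text{ if }n\ge1.
\end{gather*}
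Cutting $[0,1]$ into intervals of length $\theta^8$ gives the blocks of order $0$.

To \emph{process} a block, we replace the graph over $[\xi-d_n,\xi+d_n]$, for $t\in I$, by the two unit arcs joining the points $(\xi\pm d_n,u(\xi\pm d_n,t))$ to the fixed point $A'=(\xi,u(\xi,t_1))$. The new family is increasing and agrees with the old one at time $t_1$. At time $t_0$ it jumps across a curvilinear quadrilateral $Q$, with lower vertex $A=(\xi,u(\xi,t_0))$ and upper vertex $A'$.

New corners appear at $\xi\pm d_n$. Their strengths $\phi_\pm$ are comparable to $(u(\xi,t_1)-u(\xi,t))/d_n$. For small $\theta$ this gives
\begin{equation}\label{strength}
t_1-t\le\phi_\pm(t)\le(t_1-t)^{3/4}.
\end{equation}
The strength at $\xi$ is reduced by $\phi_++\phi_-<|I|^{1/2}$, so it stays positive. The slopes change by at most $2^{-n-1}$. On the new arcs,
\begin{equation}\label{speed}
2C_1^{-n-2}s\,|x-\xi|/d_n\le u_t\le C_0s.
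\end{equation}
Divide $[t_0,t_1)$ into consecutive intervals of the form $I'=[t,t+(t_1-t)^3]$. By \eqref{strength} and \eqref{speed}, each $I'$ and each of the two new corners define a block of order $n+1$. These blocks lie inside the old one and do not overlap.

For each original vertex, the time intervals of order $n$ have total length $2^n$. Since $|I|^{1/8}\le\theta^{n+1}$,
\begin{equation}\label{sum}
\sum_{\text{all blocks}}|I|^{9/8}\le C.
\end{equation}
We enumerate the blocks, those of order $0$ first and each block before its descendants. A \emph{stage} is the family obtained by processing an initial finite segment of this list.

\emph{Step 2: the holes.}
Consider the jump across $Q$. It can be realized by moving the middle vertex from $A$ to $A'$ with the outer ones fixed. By \eqref{variation}, $\D$ decreases along this motion, by a total amount in $(0,\phi(t_0)\tau]$, where $\tau=|A'-A|\le C_0s|I|$. Choose $s'$ so that $\mathcal M(T_{s'})$ equals this amount. Then $s'\le\frac25\phi(t_0)\tau\le s_0$.

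The complement of the set has opening at least $\pi/6$ at $A$. So we can place a copy $T$ of $T_{s'}$, with apex $A$, above the lower sides of $Q$. It lies in $\overline{B_{s'}(A)}$, and this disc misses the upper sides. Indeed, for order $0$ the upper sides are not lower than $A'$, and $s'\le4\tau/5$. For higher orders they are at distance at least $\tau/C$ from $A$, and $\phi$ is small. Thus $T\subset\overline Q$. These triangles are the $T^j$.

At every stage $\D$ is nonincreasing in $t$, so \eqref{drop} gives $\sum s_j\le s/5$. For positive orders $s_j\le Cs|I|^{5/4}$, so \eqref{sum} gives $\sum(s_j/s)^{9/10}\le C$. By H\"older's inequality, the second bound in (ii) holds for $q$ close to $1$.

\emph{Step 3: the function $v$.}
At each stage put $v=\int_0^1\chi_{E(t)}\,dt$. It is piecewise smooth, continuous except at the finitely many points $A'$, and equal to $1-t_0$ on each $Q$. In the region swept by the graphs,
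\[
\int|\nabla v|^{3/2}=\iint(1+u_x^2)^{3/4}u_t^{-1/2}\,dx\,dt.
\]
By \eqref{speed}, processing a block of order $n$ adds at most $Cd_n|I|(C_1^{n+2}/s)^{1/2}$ to this integral. Hence $\int|\nabla v|^{3/2}\le Cs^{1/2}$ at all stages. By H\"older's inequality, $\int|\nabla v|^q\le Cs^{2-q}$.

By \eqref{variation} and the choice of the triangles,
\[
\D(E(t))+\sum_{j:\,1-v_j<t}\mathcal M(T^j)\le\D(E(0))\qquad\text{for a.e.\ }t,
\]
where the sum is over the processed blocks. Integration in $t$ gives (iii) at each stage. A weak limit of the functions $v$ satisfies (i)--(iii).

\emph{Step 4: proof of {\rm(iv)}.}
A stage is a finite chain of continuous motions and jumps. Let $E\subset E'$ be the sets at the beginning and the end of one link.

For a continuous motion, the outer unit normals form a field in $E'\setminus E$ whose distributional divergence is at most $1$, because all corners are reentrant. The divergence theorem gives $\D(G)\ge\D(E')$ whenever $E\subset G\subset E'$. By \eqref{sub},
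\begin{equation}\label{link1}
\D(G\cap E)\le\D(G)+\D(E)-\D(E')\qquad\text{for bounded }G\subset E'.
\end{equation}

For a jump, we claim that $\D(G)\ge\D(E)$ whenever $E\subset G\subset E'\setminus T$. By \eqref{sub}, this implies
\begin{equation}\label{link2}
\D(G\cap E)\le\D(G)\qquad\text{for bounded }G\subset E'\setminus T.
\end{equation}
For an oriented curve put $\mathcal A(\gamma)=\operatorname{length}(\gamma)-\int_\gamma x\,dy$. The unit field $(x,\sqrt{1-x^2})$ has divergence $1$ and is normal to the upper unit half-circle. Since $Q$ is small, the divergence theorem for rigid copies of this field gives two facts.
\begin{itemize}
\item Closed curves in $\overline Q$ have $\mathcal A\ge0$. A path in $\overline Q$ has $\mathcal A$ at least as large as the counterclockwise unit arc with the same end-points.
\item If $T\subset K\subset\overline Q$, then $\mathcal M(K)\ge\mathcal M(T)$. Indeed, removing from $K$ the three unit discs which bound $T$ does not increase $\mathcal M$, and leaves $T$.
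\end{itemize}

Let $\gamma_-$, $\gamma_+$, $\Gamma$ be the parts in $\overline Q$ of the oriented boundaries of $E$, $E'$, $G$, where $G$ has finite perimeter. Then
\[
\D(G)-\D(E)=\mathcal A(\Gamma)-\mathcal A(\gamma_-),\qquad\mathcal A(\gamma_-)=\mathcal A(\gamma_+)+\mathcal M(T).
\]
By the structure theorem for integral $1$-currents \cite[4.2.25]{F}, $\Gamma$ is the sum, with additive lengths, of a simple path $\gamma$ with the end-points of $\gamma_-$ and of countably many simple loops. All these curves lie in $\overline Q\setminus\operatorname{int}T$.

If $\gamma$ passes through $A$, then $\mathcal A(\gamma)\ge\mathcal A(\gamma_-)$, and the claim follows. Otherwise $\gamma-\gamma_+$ has winding number $0$ near $A$, hence on $\operatorname{int}T$. But $\Gamma-\gamma_+$ has winding number $-1$ there. So one of the loops surrounds $T$ clockwise, and has $\mathcal A\ge\mathcal M(T)$. Moreover, $\gamma$ crosses the segment $AA'$, so $\mathcal A(\gamma)\ge\mathcal A(\gamma_+)$ by the first fact and the monotonicity noted in Step 2. Again $\mathcal A(\Gamma)\ge\mathcal A(\gamma_-)$, and the claim is proved.

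Let $G$ be as in (iv). Applying \eqref{link1} and \eqref{link2} backwards along the chain gives $\D(G\cap E(0))\le\D(G)+e$, where $e$ is the total decrease of $\D$ during the continuous motions. Once the blocks of order $0$ are processed, \eqref{variation} gives $e\le Cs\sum|I|^{5/4}$, the sum being over the unprocessed blocks. By \eqref{sum}, $e\to0$ along the stages.\qed

\subsection{Proof of Proposition \ref{prop:sobolev}}
Apply Lemma \ref{lem:sweep} to the hexagon, whose initial set we now call $E_0$. This gives a function $w_1$ and a family of triangles $\mathcal T_1$. Given $w_n$ and $\mathcal T_n$, apply the lemma to each $T\in\mathcal T_n$, obtaining a function $v^T$ and new triangles inside $T$. These triangles form $\mathcal T_{n+1}$. Put $w_{n+1}=w_nv^T$ on each $T\in\mathcal T_n$, and $w_{n+1}=w_n$ elsewhere.

The function $w_n$ is constant on each $T\in\mathcal T_n$. By (ii), the $w_n$ are bounded in $W^{1,q}(\R^2)$, and $\sum_{T\in\mathcal T_n}\mathcal M(T)\to0$. By (iii), $P(E_0)=|E_0|$ and induction,
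\[
\int|\nabla w_n|-\int w_n+\sum_{T\in\mathcal T_n}w_n|_T\,\mathcal M(T)\le0.
\]
So the $w_n$ decrease to some $w\in W^{1,q}(\R^2)$ with $w=1$ in $E_0$ and $\int|\nabla w|\le\int w$.

Let $G\subset\{w>0\}$ have finite perimeter, and put $G_n=G\setminus\bigcup_{T\in\mathcal T_n}T$. Apply (iv) to the triangles of $\mathcal T_n$ one after another. By lower semicontinuity, $\D(G_n)\le\D(G_{n+1})$. Using (iv) for the hexagon as well, we obtain
\[
0\le\D(G\cap E_0)\le\D(G_1)\le\D(G_n)\le\D(G)+\sum_{T\in\mathcal T_n}\mathcal M(T).
\]
Letting $n\to\infty$ gives $h_1(\{w>0\})\ge1$. By the coarea formula, equality holds both here and in $\int|\nabla w|\le\int w$.\qed

\end{document}
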